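\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{exam}[theo]{Example}

\newcommand\hocolim{\operatorname*{hocolim}}
\newcommand\holim{\operatorname*{holim}}
\newcommand\Pre{\operatorname{Pre}}
\newcommand\HAlg{\operatorname{HAlg}}
\newcommand\Fam{\operatorname{Fam}}
\newcommand\Fun{\operatorname{Fun}}
\newcommand\Int{\operatorname{Int}}
\newcommand\op{\mathrm{op}}
\newcommand\id{\mathrm{id}}
\newcommand\SSet{\mathbf{SSet}}
\newcommand\Sp{\mathbf{S}}
\newcommand\ca{\mathcal{A}}
\newcommand\cc{\mathcal{C}}
\newcommand\cd{\mathcal{D}}
\newcommand\ce{\mathcal{E}}
\newcommand\ci{\mathcal{I}}
\newcommand\cj{\mathcal{J}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
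\newcommand\cm{\mathcal{M}}
\newcommand\ct{\mathcal{T}}


\begin{document}
\title[The characterization of homotopy varieties]{A short proof of the characterization of homotopy varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosick\'y characterized the categories of homotopy algebras of simplicial algebraic theories by means of homotopy sifted
homotopy colimits. We derive his theorem from one explicit formula for the free homotopy algebra on a prestack, with no
localization theory. We also show that, in general, the diagrams in the statement have to be homotopy coherent.
\end{abstract}

\maketitle

\section{Introduction}
Since the thesis of F. W. Lawvere \cite{L}, a variety has been viewed as the category of finite product preserving functors
from a small category to sets. Varieties can be recognized without reference to a theory. They are the cocomplete
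categories in which every object is a sifted colimit of members of a fixed set of \textit{strongly finitely presentable}
objects, i.e., of objects whose hom-functors preserve sifted colimits (see \cite{AR} and \cite{ARV}).

J. Rosick\'y carried this over to \textit{homotopy algebras}, which take values in Kan complexes and preserve finite
products up to homotopy. The main theorem of his paper (\cite{R}, 4.15) says that a fibrant simplicial category is equivalent
to the category $\HAlg(\ct)$ of homotopy algebras of a simplicial algebraic theory $\ct$ iff it satisfies the homotopy
version of the conditions above. Our aim is to give a simple proof of this theorem.

The difficulty lies in two assertions: $\HAlg(\ct)$ has homotopy colimits, and every homotopy algebra is a homotopy sifted
homotopy colimit of hom-functors. In \cite{R} they are obtained from a homotopy localization functor, the universal
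property of prestacks and a calculus of homotopy adjoints. The standard proof today is that of J. Lurie for
quasi-categories (\cite{Lu}, 5.5.8.10--5.5.8.22). It gets colimits from the theory of accessible localizations,
resolves an algebra by a simplicial object of coproducts of hom-functors, and then passes through the universal property
of the category of algebras. A recent exposition of the result is given by L. Yanovski \cite{Y}, and C. Rezk \cite{Re} treats
the recognition of free completions under any class of colimits. One can also argue, as for sets, that the category of
elements of an algebra has finite coproducts. This leaves the first assertion to a separate argument, and it gives an
indexing quasi-category where the theorem asks for an ordinary category.

We get both assertions at once. Write a prestack $X$ on $\ct^{\op}$ as a homotopy colimit of hom-functors $\hom(-,C_i)$,
$i\in\ci$, and put
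$$
X^\ast=\hocolim_{(i_1,\dots,i_n)}\hom(-,C_{i_1}\amalg\dots\amalg C_{i_n}),
$$
where the index runs through the category of finite families of objects of $\ci$. This category is homotopy sifted, so
$X^\ast$ is a homotopy algebra. Moreover, $X$ and $X^\ast$ have the same maps into any homotopy algebra. Thus $X^\ast$ is a
reflection of $X$, which gives the first assertion, and $X\simeq X^\ast$ when $X$ is a homotopy algebra, which gives the
second (see \ref{prop:key}). No localization or adjoint functor theorem, simplicial resolution or universal property of a
free completion is needed.

The ingredients are old. Rewriting a colimit over finite families is a familiar device of ordinary category theory, and
\cite{R}, 4.11 uses finite coproducts of hom-functors formed among prestacks. The simplification comes from forming them in
$\ct^{\op}$, which produces the reflection itself. For set-valued functors, an explicit construction of the reflection is
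given in \cite{FKRS}. The restricted Yoneda functor in part II of \ref{th:main} is used as in \cite{R} and \cite{Lu}. Making
limits strict by means of injectively fibrant presheaves, as we do in \ref{lem:strict}, is also a known method
(cf. \cite{KS}).

One point of the statement needs care. Diagrams in \cite{R} commute strictly, and such diagrams cannot always be transported
along an equivalence. Read literally for an arbitrary fibrant simplicial category, both implications of the theorem are false
(see \ref{ex}). We therefore prove it, for all fibrant simplicial categories, with homotopy coherent diagrams. Everything else
is as in \cite{R}: indexing categories are ordinary, each object is a single homotopy colimit of generators, and $\ct$ has
strict products. The literal statement follows whenever diagrams can be rectified, as they can in $\HAlg(\ct)$ and in
combinatorial simplicial model categories (see \ref{th:rect}). Its ``only if'' part also holds in the presence of the strict
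finite coproducts used by the proof in \cite{R} (see \ref{prop:coprod}). We claim no priority for noticing that a correction
is needed. S. Lack and J. Rosick\'y \cite{LR} repair a related result of \cite{R} and work with weighted homotopy colimits,
and there is a corrigendum \cite{R2}, which we have not seen.

\section{Simplicial categories}
We use the terminology of \cite{R}. A simplicial category is \textit{fibrant} if it is enriched over the category $\Sp$ of
Kan complexes. A simplicial functor is an \textit{equivalence} if it induces weak equivalences of hom-objects and is
surjective on objects up to homotopy equivalence. Two fibrant simplicial categories are \textit{equivalent} if a chain of
equivalences connects them. Products and coproducts in a simplicial category are meant in the enriched sense.

The fibrant and cofibrant objects of a simplicial model category $\cm$ form a fibrant simplicial category $\Int(\cm)$.
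Functor categories carry the projective model structure unless we say otherwise. The \textit{prestacks} on a small
fibrant simplicial category $\cc$ are the objects of $\Pre(\cc)=\Int(\SSet^{\cc^{\op}})$, and $Y:\cc\to\Pre(\cc)$ denotes the
Yoneda embedding.

The homotopy coherent nerve $N\ck$ of a fibrant simplicial category $\ck$ is a quasi-category with the same objects and with
mapping spaces $\hom(K,L)$.

\begin{defi}\label{def:diagram}
A \textit{coherent functor} $\ck\to\cl$ is a simplicial map $N\ck\to N\cl$. A \textit{diagram} in $\ck$ is a coherent functor
$D:\cd\to\ck$ where $\cd$ is a small ordinary category. Its \textit{homotopy colimit} $\hocolim D$ is its colimit in $N\ck$.
\end{defi}

Thus $\holim\hom(D,L)$ is the space of cocones from $D$ to $L$, and a cocone with vertex $K$ is a homotopy colimit iff
$$
\hom(K,L)\to\holim\hom(D,L)
$$
is a homotopy equivalence for every $L$. Besides formal properties of this kind, we need four general facts. None of them
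concerns finite products or sifted categories.

\begin{fact}\label{f:comp}
The nerve of an equivalence is an equivalence of quasi-categories (\cite{Lu}, 2.2.5.1). If $\cm$ is a combinatorial simplicial
model category and $\cc$ is small and fibrant, then
$$
N\Int(\cm^{\cc})\to\Fun(N\cc,N\Int(\cm))
$$
is an equivalence (\cite{Lu}, 4.2.4.4). In particular, $N\Pre(\cc)$ is the quasi-category of presheaves on $N\cc$. Hence
$\Pre(\cc)$ has homotopy colimits and they are pointwise (\cite{Lu}, 5.1.2.3).
\end{fact}

\begin{fact}\label{f:dense}
Every prestack $X$ on $\cc$ is the homotopy colimit of $YD$ for some diagram $D:\ci\to\cc$. Indeed, $X$ is the canonical
colimit of hom-functors over the comma quasi-category $\cc\downarrow X$ (\cite{Lu}, 5.1.5.3). One takes for $\ci$ the category
of simplices of $\cc\downarrow X$, because the last vertex map from the category of simplices of any simplicial set is
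homotopy final (\cite{Lu}, 4.2.3.14, or \cite{C}, 7.3.15).
\end{fact}

\begin{fact}\label{f:kan}
Let $\ci$ be a full subcategory of $\cj$. A diagram $H:\cj\to\ck$ is a \textit{left Kan extension} of its restriction $D$ to
$\ci$ if each $Hj$ is, by the canonical cocone, the homotopy colimit of $\ci\downarrow j\to\ci\to\ck$. A given $D$ has such an
extension provided that these homotopy colimits exist (\cite{Lu}, 4.3.2.13). For such an extension, restriction is an
equivalence from cocones on $H$ to cocones on $D$ (\cite{Lu}, 4.3.2.7).
\end{fact}

\begin{fact}\label{f:model}
In a combinatorial simplicial model category, the replacements $X\to R_fX$ (a trivial cofibration) and $R_cX\to X$ (a trivial
fibration) can be chosen simplicially functorial (\cite{Ri}, 13.2). Pointwise cofibrations and pointwise weak equivalences
define a combinatorial simplicial model structure on $\SSet^{\cc}$, called \textit{injective} (\cite{Lu}, A.3.3.2 and
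A.3.3.4). If $u$ is an equivalence of small simplicial categories, then left Kan extension $u_!$ and restriction $u^\ast$ form
a Quillen equivalence of the projective structures (\cite{Lu}, A.3.3.8).
\end{fact}

\section{Finite families}

\begin{defi}\label{def:sifted}
A small category $\cd$ is \textit{homotopy sifted} if, in $\Sp$, finite products commute with homotopy colimits indexed by
$\cd$.
\end{defi}

The case of the empty product says that the nerve of $\cd$ is weakly contractible. We need only the following well known
source of examples.

\begin{lemma}\label{lem:sifted}
A small category $\cd$ with finite coproducts is homotopy sifted.
\end{lemma}
\begin{proof}
The nerve is contractible because $\cd$ has an initial object. The diagonal $\cd\to\cd\times\cd$ is a right adjoint, hence
homotopy final. Since products in $\Sp$ preserve homotopy colimits in each variable, we get
$$
\hocolim_{d}(D_1d\times D_2d)\simeq\hocolim_{d,d'}(D_1d\times D_2d')\simeq\hocolim D_1\times\hocolim D_2 .
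$$
\end{proof}

For a small category $\ci$, let $\Fam(\ci)$ be its free completion under finite coproducts. The objects are sequences
$(i_1,\dots,i_n)$, $n\geq0$, of objects of $\ci$. A morphism $(i_1,\dots,i_n)\to(j_1,\dots,j_m)$ consists of a map
$f:\{1,\dots,n\}\to\{1,\dots,m\}$ and morphisms $i_k\to j_{f(k)}$. Coproducts are given by concatenation, so $\Fam(\ci)$ is
homotopy sifted. We identify $\ci$ with the full subcategory of sequences of length one.

\begin{lemma}\label{lem:fam}
Let $\ck$ be a fibrant simplicial category.

\textup{(a)} If $\ck$ has finite homotopy coproducts, then every diagram $D:\ci\to\ck$ extends to a diagram
$D^+:\Fam(\ci)\to\ck$ preserving finite homotopy coproducts.

\textup{(b)} If $H:\Fam(\ci)\to\ck$ preserves finite homotopy coproducts, then the restriction map
$$
\holim_{\Fam(\ci)}\hom(H,L)\to\holim_{\ci}\hom(H,L)
$$
is a homotopy equivalence for each $L$ in $\ck$.
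\end{lemma}
\begin{proof}
The category $\ci\downarrow(i_1,\dots,i_n)$ is the disjoint union of the categories $\ci\downarrow i_k$, each of which has a
terminal object. So the condition for a left Kan extension from $\ci$ says that $H(i_1,\dots,i_n)$ is the homotopy coproduct
of $Hi_1,\dots,Hi_n$. Both claims now follow from \ref{f:kan}.
\end{proof}

Let $\cc$ be a small fibrant simplicial category with finite homotopy coproducts. We write $\Pre_\times(\cc)$ for the full
subcategory of $\Pre(\cc)$ consisting of those $Z$ for which
$$
Z(C)\to Z(C_1)\times\dots\times Z(C_n)
$$
is a homotopy equivalence whenever $C$ is a homotopy coproduct of $C_1,\dots,C_n$, $n\geq0$. It contains the hom-functors.
Since $\hom(YC,Z)\cong Z(C)$, the functor $Y:\cc\to\Pre_\times(\cc)$ preserves finite homotopy coproducts.

\begin{propo}\label{prop:key}
Let $\cc$ be a small fibrant simplicial category with finite homotopy coproducts. Then

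\textup{(a)} $\Pre_\times(\cc)$ is closed in $\Pre(\cc)$ under homotopy sifted homotopy colimits,

\textup{(b)} each object of $\Pre_\times(\cc)$ is the homotopy colimit of $YH$ for a homotopy sifted diagram $H$ in $\cc$,

\textup{(c)} $\Pre_\times(\cc)$ has all homotopy colimits.
\end{propo}
\begin{proof}
Claim (a) follows from \ref{def:sifted} because homotopy colimits of prestacks are pointwise.

Let $X$ be any prestack. Choose $D:\ci\to\cc$ as in \ref{f:dense} and $D^+:\Fam(\ci)\to\cc$ as in \ref{lem:fam}(a). The
inclusion of $\ci$ in $\Fam(\ci)$ induces a morphism
$$
\eta:X\simeq\hocolim_{\ci}YD\longrightarrow\hocolim_{\Fam(\ci)}YD^+=X^\ast
$$
of homotopy colimits formed in $\Pre(\cc)$. By (a), $X^\ast$ belongs to $\Pre_\times(\cc)$. As a diagram in
$\Pre_\times(\cc)$, $YD^+$ preserves finite homotopy coproducts. So, by \ref{lem:fam}(b),
$$
\hom(\eta,Z):\hom(X^\ast,Z)\to\hom(X,Z)
$$
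is a homotopy equivalence for each $Z$ in $\Pre_\times(\cc)$.

If $X$ itself belongs to $\Pre_\times(\cc)$, it follows that $\eta$ is a homotopy equivalence, which proves (b). If $X$ is the
homotopy colimit in $\Pre(\cc)$ of a diagram $G$ in $\Pre_\times(\cc)$, it follows that
$\hom(X^\ast,Z)\simeq\holim\hom(G,Z)$ for all such $Z$. Thus $X^\ast$ is the homotopy colimit of $G$ in $\Pre_\times(\cc)$,
which proves (c).
\end{proof}

\section{Homotopy varieties}
The next two definitions are those of \cite{R}, 4.6, 4.10 and 4.12, with diagrams understood as in \ref{def:diagram}.

\begin{defi}\label{def:variety}
Let $\ck$ be a fibrant simplicial category. An object $A$ is \textit{homotopy strongly finitely presentable} if
$\hom(A,-):\ck\to\Sp$ preserves homotopy sifted homotopy colimits. We call $\ck$ a \textit{homotopy variety} if all diagrams
in $\ck$ have homotopy colimits and there is a set $\ca$ of homotopy strongly finitely presentable objects such that each
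object of $\ck$ is the homotopy colimit of a homotopy sifted diagram with values in $\ca$.
\end{defi}

\begin{defi}\label{def:theory}
A \textit{simplicial algebraic theory} is a small fibrant simplicial category $\ct$ with finite products. The category
$\HAlg(\ct)$ of \textit{homotopy $\ct$-algebras} is the full subcategory of $\Pre(\ct^{\op})$ on the functors which preserve
finite products up to homotopy equivalence.
\end{defi}

Products in $\ct$ are homotopy products, so $\HAlg(\ct)=\Pre_\times(\ct^{\op})$. The only purpose of the following lemma is to
meet the requirement that the products of a theory be strict.

\begin{lemma}\label{lem:strict}
For every small fibrant simplicial category $\cc$ with finite homotopy coproducts there are a simplicial algebraic theory
$\ct$ and an equivalence $\Pre_\times(\cc)\to\HAlg(\ct)$.
\end{lemma}
\begin{proof}
Give $\SSet^{\cc}$ the injective model structure and put $uC=R_f\hom(C,-)$. Let $\ct$ be the full subcategory on the products
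$uC_1\times\dots\times uC_n$, $n\geq 0$. These objects are fibrant and all objects are cofibrant, so $\ct$ is a simplicial
algebraic theory. In
$$
\hom(C',C)\to\hom(uC,uC')\to\hom(\hom(C,-),uC')\cong(uC')(C)
$$
the second map and the composite are weak equivalences, hence so is the first map. If $C$ is a homotopy coproduct of
$C_1,\dots,C_n$, then $\hom(C,-)\to\prod_k\hom(C_k,-)$ is a weak equivalence. So $uC\to\prod_k uC_k$ is a weak equivalence of
fibrant and cofibrant objects, i.e., a homotopy equivalence. Thus $u:\cc^{\op}\to\ct$ is an equivalence.

By \ref{f:model}, $u_!$ followed by a projective fibrant replacement is an equivalence $F:\Pre(\cc)\to\Pre(\ct^{\op})$, and
$X\to u^\ast FX$ is a weak equivalence for each $X$. Hence $X$ preserves finite homotopy products iff $FX$ does, and $F$
restricts to the required equivalence.
\end{proof}

\begin{theo}\label{th:main}
A fibrant simplicial category $\ck$ is a homotopy variety iff there is a simplicial algebraic theory $\ct$ such that $\ck$ and
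$\HAlg(\ct)$ are equivalent. In this case $\ct$ can be chosen so that there is an equivalence $\ck\to\HAlg(\ct)$.
\end{theo}
\begin{proof}
I. Being a homotopy variety is invariant under equivalences by \ref{f:comp}, so consider $\HAlg(\ct)$. It has homotopy
colimits by \ref{prop:key}(c). The homotopy sifted ones are pointwise by \ref{prop:key}(a), and $\hom(YC,-)$ is the evaluation
at $C$, so each $YC$ is homotopy strongly finitely presentable. By \ref{prop:key}(b), these objects form a set $\ca$ as
required.

II. Let $\ck$ be a homotopy variety with a set $\ca$ as in \ref{def:variety}. Add to $\ca$ one homotopy coproduct of each
finite family of its objects, and let $\cc$ be the resulting full subcategory of $\ck$. Up to homotopy equivalence, $\cc$ is
closed in $\ck$ under finite homotopy coproducts. Its objects are homotopy strongly finitely presentable by \ref{def:sifted},
because their hom-functors are equivalent to finite products of functors $\hom(A,-)$, $A\in\ca$. Hence the simplicial functor
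$$
E:\ck\to\Pre_\times(\cc),\qquad EK=R_c\bigl(\hom(-,K)|_{\cc}\bigr),
$$
preserves homotopy sifted homotopy colimits. Its restriction to $\cc$ is naturally equivalent to $Y$.

By the Yoneda lemma, $\hom(K,L)\to\hom(EK,EL)$ is a homotopy equivalence when $K$ is in $\cc$. As functors of $K$, both sides
send homotopy sifted homotopy colimits to homotopy limits. So this map is a homotopy equivalence for all $K$ and $L$.

Finally, given $X$ in $\Pre_\times(\cc)$, take $H$ from \ref{prop:key}(b) and form its homotopy colimit in $\ck$. Then
$$
E(\hocolim H)\simeq\hocolim EH\simeq\hocolim YH\simeq X.
$$
Thus $E$ is an equivalence, and we compose it with the equivalence from \ref{lem:strict}.
\end{proof}

\section{Strict diagrams}
It remains to compare \ref{th:main} with the literal wording of \cite{R}. Call a diagram \textit{strict} if it is the nerve of
an ordinary functor $D:\cd\to\ck$. In \cite{R}, 2.3, a fibrant homotopy colimit of such a $D$ is an object $K$ with a
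simplicially natural pointwise homotopy equivalence from $\hom(K,-)$ to the Bousfield--Kan homotopy limit of $\hom(D,-)$. This
is the same as a colimit of $D$ in $N\ck$, by the main theorem of \cite{RV}. (That paper uses another cofibrant replacement of
the point as the weight, which makes no difference by \cite{LR}, 5.3.)

\begin{defi}\label{def:strict}
A \textit{strict homotopy variety} is defined as in \ref{def:variety}, with only strict diagrams allowed throughout. We say
that $\ck$ \textit{rectifies diagrams} if every diagram in $\ck$ is naturally equivalent to a strict one.
\end{defi}

By \ref{f:comp}, $\Int(\cm)$ rectifies diagrams for each combinatorial simplicial model category $\cm$. So does any of its
full subcategories closed under homotopy equivalent objects. In particular, this applies to $\Sp$, so that \ref{def:sifted}
agrees with \cite{R}, 4.3. It also applies to $\HAlg(\ct)$, and hence to every $\ck$ admitting an equivalence
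$\HAlg(\ct)\to\ck$.

\begin{theo}\label{th:rect}
Let $\ck$ be a fibrant simplicial category which rectifies diagrams. Then $\ck$ is a strict homotopy variety iff it is
equivalent to some $\HAlg(\ct)$.
\end{theo}
\begin{proof}
In $\ck$, both the existence and the preservation of homotopy colimits can be tested on strict diagrams. So, by
\ref{th:main}, we only have to show that a $\ck$ equivalent to $\HAlg(\ct)$ has strict presentations of all its objects with
values in a single set $\ca$.

Choose a coherent functor $\Phi:\HAlg(\ct)\to\ck$ which is an equivalence of the nerves. Put $\cc=\ct^{\op}$, let $\ce$ be the
category of simplices of $N\cc$ and let $e:\ce\to\cc$ be the last vertex map. Replace $\Phi Ye^+:\Fam(\ce)\to\ck$ by an
equivalent strict diagram $W$, and let $\ca$ be the set of values of $W$. These objects are homotopy strongly finitely
presentable. Since the last vertex map is natural, the diagram $D$ in \ref{f:dense} equals $ep$ for an ordinary functor
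$p:\ci\to\ce$. Hence we may take $D^+=e^+\Fam(p)$ in the proof of \ref{prop:key}. So each object of $\ck$ is the homotopy
colimit of a strict homotopy sifted diagram $W\Fam(p)$.
\end{proof}

\begin{propo}\label{prop:coprod}
A strict homotopy variety $\ck$ with finite coproducts is equivalent to some $\HAlg(\ct)$.
\end{propo}
\begin{proof}
Define $E:\ck\to\Pre_\times(\cc)$ as in part II of \ref{th:main}. The argument given there shows that $E$ preserves homotopy
colimits of strict homotopy sifted diagrams and induces homotopy equivalences of hom-objects. Its last step applies too, once
we know that $\ck$ has, and $E$ preserves, all homotopy colimits.

On $\cc$, the functor $E$ preserves finite homotopy coproducts. Consider the canonical morphism from the homotopy coproduct of
$EK$ and $EL$ to $E(K\amalg L)$. Both sides preserve homotopy colimits of strict homotopy sifted diagrams in each variable,
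because $-\amalg L$ keeps diagrams strict and the indexing categories have weakly contractible nerves. Hence $E$ preserves all
finite homotopy coproducts.

For a strict diagram $D$ in $\ck$, we can choose $D^+$ strict. Then $E$ preserves the homotopy colimit of $D^+$. By
\ref{lem:fam}(b), applied to $D^+$ and to $ED^+$, it preserves that of $D$. Discrete diagrams and spans are always strict. So
$\ck$ has, and $E$ preserves, homotopy coproducts and homotopy pushouts, and therefore all homotopy colimits (\cite{Lu},
4.4.2.6 and 4.4.2.7).
\end{proof}

\begin{exam}\label{ex}
Without an assumption on $\ck$, both implications of \ref{th:rect} fail. Let $P$ be a complete lattice. A \textit{path} from
$x$ to $y$ is a chain $x=x_0<\dots<x_n=y$, $n\geq0$. Let $\ck_P$ have the elements of $P$ as objects, and let $\hom(x,y)$ be
the nerve of the indiscrete groupoid on the set of paths from $x$ to $y$. Composition is concatenation. The Kan complex
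$\hom(x,y)$ is contractible if $x\leq y$ and empty otherwise. So $\ck_P\to P$ is an equivalence, and homotopy colimits in
$\ck_P$ are joins.

Let $D:\cd\to\ck_P$ be a homotopy sifted diagram. The diagonal of $\hom(x,D)$ is a homotopy equivalence, hence so is that of
$\hocolim\hom(x,D)$, and this space is empty or contractible. Thus $\hom(x,-)$ preserves the homotopy colimit of $D$ iff
\begin{equation}\tag{$*$}
x\leq\bigvee_d Dd\quad\text{implies}\quad x\leq Dd\ \text{ for some }d.
\end{equation}
For $d,d'$ in $\cd$, the category of cospans $d\to c\leftarrow d'$ is nonempty and connected, because its nerve is the
homotopy colimit of $\hom(d,-)\times\hom(d',-)$. So the values of $D$ form a directed set. On the other hand, subsets of $P$
closed under finite joins are homotopy sifted by \ref{lem:sifted}. Hence the homotopy strongly finitely presentable objects are
the compact elements. By \ref{th:main}, \textit{$\ck_P$ is equivalent to some $\HAlg(\ct)$ iff $P$ is algebraic}, i.e., iff
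each element is a join of compact ones.

Now let $D$ be strict as well. Paths can be cancelled, so the condition $Df=Dg$ on a cospan $f,g:d\to c$ is invariant along
morphisms of cospans. It holds for $(\id,\id)$, and therefore $D$ identifies all parallel morphisms. Fix $d$. Given
$f:d\to c$ and $f':d\to c'$, a cospan on $c$ and $c'$ shows that $Df$ and $Df'$ are initial segments of one path. So there is
at most one path $Df$ of each length, and the ends of these paths form an increasing sequence, possibly eventually constant,
which is cofinal among the values of $D$. Conversely, every increasing sequence in $P$ comes from a strict diagram on
$\omega$. Call $x$ \textit{sequentially compact} if $(*)$ holds for all increasing sequences. We have shown that
\textit{$\ck_P$ is a strict homotopy variety iff each element of $P$ is the join of an increasing sequence of sequentially
compact elements}.

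(a) The lattice $P$ of all subsets of an uncountable set is algebraic. Its sequentially compact elements are the finite
subsets, and the top element is not a countable join of them. So $\ck_P$ is equivalent to some $\HAlg(\ct)$ but is not a
strict homotopy variety.

(b) Let $P$ consist of the ordinals $\alpha\leq\omega_1$ and one more element $a$, with $0<a<\omega_1$ and $a$ incomparable to
the other ordinals. The atom $a$ is not compact, because $\omega_1$ is the join of the countable ordinals. Hence $P$ is not
algebraic. An increasing sequence in $P$ is eventually constant or has a countable limit ordinal as its join. So $0$, $a$,
$\omega_1$ and the successor ordinals are sequentially compact, and each remaining element is the join of an increasing
sequence of successors. Thus $\ck_P$ is a strict homotopy variety which is equivalent to no $\HAlg(\ct)$.
\end{exam}

\end{document}
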